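\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sph}{\mathbb S}
\newcommand{\HH}{\mathbb H}
\newcommand{\K}{\mathcal K}
\newcommand{\KQ}{\mathcal{KQ}}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\E}{\mathcal E}
\newcommand{\e}{{}_{\varepsilon}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\fg}{\mathrm{fg}}
\newcommand{\hyp}{\mathrm{hyp}}
\newcommand{\half}{[\tfrac12]}

\begin{document}

\title{\textbf{Bott periodicity in hermitian $K$-theory and the Iwasawa $\lambda$-invariant of number fields}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

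\begin{abstract}
We characterize the number fields for which the homotopy fiber of the forgetful map from the hermitian to the algebraic $K$-theory of the $2$-integers is $2$-adically periodic. In both the orthogonal and the symplectic case, this happens exactly when the cyclotomic $\Z_2$-extension does not contain $\sqrt{-1}$, has a single dyadic prime, and has vanishing $\lambda$-invariant. For totally real fields, the last condition is the $\lambda$-part of Greenberg's conjecture. We also show that the orthogonal fiber is a wedge of copies of real topological $K$-theory exactly when the field has a real place and a single dyadic prime, and the $2$-integers have odd class number. This answers a question of Berrick, Karoubi and {\O}stv{\ae}r.
\end{abstract}

\section{Introduction and statement of results}

Let $F$ be a number field with $r_1$ real and $r_2$ complex places, and let $R_F=\mathcal O_F[1/2]$. For $\varepsilon=\pm1$, forgetting an $\varepsilon$-symmetric form maps hermitian to algebraic $K$-theory. The homotopy fiber is Karoubi's $V$-theory \cite{Ka1}:
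\[
\e\V(R_F)\longrightarrow\e\KQ(R_F)\longrightarrow\K(R_F).
\]
Its homotopy groups are written $\e V_n(R_F)$. As in \cite{BKO1}, a superscript $c$ indicates a connective cover and a subscript $\#$ indicates $2$-adic completion. We call $\e\V(R_F)$ \emph{periodic}, of period $N>0$, if there is a homotopy equivalence
\[
\e\V(R_F)^c_\#\simeq(\Omega^N\e\V(R_F))^c_\#.
\]

With finite coefficients, periodicity in high degrees is a general feature of hermitian $K$-theory \cite{BKO2,BKSO}, but the period depends on the coefficients. Periodicity of a $2$-adic spectrum is a much stronger property. It fails for $\K(\Z)$, whose homotopy groups contain elements of arbitrarily large $2$-power order.

Berrick, Karoubi and {\O}stv{\ae}r found that it does occur in $V$-theory. If $F$ is totally real and $2$-regular, then ${}_1\V(R_F)^c_\#$ is a wedge of $2r_1$ copies of the real topological $K$-theory spectrum $\K(\R)^c_\#$, and so has period $8$ \cite[Theorem 1.4]{BKO1}. They asked for which number fields such periodicity holds. Their proof uses the B\"okstedt square, which among totally real fields is homotopy cartesian only in the $2$-regular case \cite[Theorem 1.2]{BKO1}. The hermitian $K$-groups of general number rings were later expressed through motivic cohomology in \cite{KRO}. The question treated here concerns the homotopy type of the spectrum.

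Our first result gives the exact range of validity of the splitting.

\begin{theorem}\label{thm1}
For every number field $F$, the following are equivalent.
\begin{enumerate}
\item[(i)] $F$ has a real place and a single dyadic prime, and $\Pic(R_F)$ has odd order.
\item[(ii)] ${}_1\V(R_F)^c_\#$ is a wedge of copies of $\K(\R)^c_\#$.
\item[(iii)] $F$ has a real place, and ${}_1V_7(R_F)$ is finite of odd order.
\end{enumerate}
When these hold, the number of copies is $2r_1+r_2$, and both ${}_1\V(R_F)$ and ${}_{-1}\V(R_F)$ are periodic of period $8$.
\end{theorem}

For totally real $F$, $2$-regularity amounts to (i) together with the existence of units of independent signs \cite[Proposition 2.1]{BKO1}. The splitting therefore persists in cases where the B\"okstedt square is not cartesian.

Periodicity itself is governed by Iwasawa theory. Let $\Q_\infty$ be the $\Z_2$-extension of $\Q$, and let $F_\infty=F\Q_\infty$, with layers $F_n$. Put
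\[
X_\infty=\varprojlim\Pic(\mathcal O_{F_n})\{2\},\qquad X'_\infty=\varprojlim\Pic(R_{F_n})\{2\},
\]
where the limits are taken under norms and $\{2\}$ denotes the $2$-primary part. The Iwasawa invariants $\lambda_F$ and $\lambda'_F$ are the dimensions of the $\Q_2$-vector spaces $X_\infty\half$ and $X'_\infty\half$. Write $KO$ and $KU$ for the $2$-completed periodic topological $K$-theory spectra, and $\e Y_F$ for the $K(1)$-localization of $\e\V(R_F)$ at the prime $2$. A map of spectra is an \emph{isogeny} if the identity of its fiber is killed by a power of $2$.

\begin{theorem}\label{thm2}
For every number field $F$ and either sign $\varepsilon$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\e\V(R_F)$ is periodic.
\item[(ii)] There is an isogeny from $\e Y_F$ to a finite wedge of suspensions of $KO$.
\item[(iii)] $\sqrt{-1}\notin F_\infty$, there is a single dyadic prime in $F_\infty$, and $\lambda_F=0$.
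\end{enumerate}
When these hold, some power of $2$ is a period.
\end{theorem}

Greenberg's conjecture \cite{Gr} at the prime $2$ predicts that $X_\infty$ is finite when $F$ is totally real, that is, $\lambda_F=\mu_F=0$. Since $\mu_F=0$ for abelian fields \cite{FW}, we obtain the following.

\begin{corollary}
Let $F$ be totally real, with a single dyadic prime in $F_\infty$. Then $\e\V(R_F)$ is periodic if and only if $\lambda_F=0$. If $F$ is abelian over $\Q$, then $\e\V(R_F)$ is periodic if and only if Greenberg's conjecture holds for $F$ at $2$.
\end{corollary}

The failure of periodicity can be measured. The groups $KU^n(Y)$ of a spectrum $Y$ are modules over $\Lambda=\Z_2[[\psi^5-1]]$, where $\psi^5$ is the stable Adams operation. For a finitely generated $\Lambda$-module $M$, let $\lambda(M)$ be the $\Q_2$-dimension of the torsion submodule of the $\Lambda\half$-module $M\half$. Put
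\[
\lambda(Y)=\lambda(KU^0Y)+\lambda(KU^1Y).
\]

\begin{theorem}\label{thm3}
Let $s_F$ be the number of dyadic primes of $F_\infty$. Let $\delta_F$ be $1$ if $\sqrt{-1}\in F_\infty$ and $0$ otherwise. Then
\[
\lambda(\e Y_F)=[F\cap\Q_\infty:\Q]\,(\lambda'_F+s_F-1+\delta_F).
\]
\end{theorem}

Here are some examples.
\begin{enumerate}
\item Theorem \ref{thm1} applies to $\Q(\sqrt p)$ for every prime $p\equiv7\pmod 8$, and to $\Q(\zeta_{29}+\bar\zeta_{29})$. None of these fields is $2$-regular \cite[\S1]{BKO1}. It also applies to $\Q(\sqrt[3]2)$, with three copies of $\K(\R)^c_\#$.
\item Let $F=\Q(\sqrt d)$ with $d$ square free and $2<d<10000$. Then $\lambda_F=0$ by \cite{Pa}. So $\e\V(R_F)$ is periodic unless $d\equiv1\pmod8$ or $d\equiv2\pmod{16}$, and in those cases it is not. For $d=85$ it is periodic, although the conditions of Theorem \ref{thm1} fail.
\item Let $F=\Q(\sqrt{-d})$ with $d>0$ square free. By the formula of Ferrero and Kida for $\lambda_F$ \cite{Fe,Ki}, $\e\V(R_F)$ is periodic exactly when $d=p$ or $d=2p$ for a prime $p\equiv\pm3\pmod 8$.
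\end{enumerate}

We do not prove any new case of Greenberg's conjecture. Nor do we determine the least period outside the situation of Theorem \ref{thm1}.

That Iwasawa modules appear in the topological $K$-theory of $\K(R_F)$ was discovered by Dwyer and Mitchell \cite{DwM}, and extended to the prime $2$ by Mitchell \cite{Mi}. Appendix A is a version of their computation that keeps track of duality. Proposition \ref{criterion} is in the spirit of the structure theory of Hahn and Mitchell for $K(1)$-local spectra at odd primes \cite{HM}. The hermitian input consists of the homotopy fixed point and Quillen--Lichtenbaum theorems of \cite{BKSO}.

Theorem \ref{thm1} is proved by a descent computation modulo $2$ and $\eta$, combined with a lemma that recognizes wedges of $KO$. For Theorem \ref{thm2} we show that $\lambda(Y)$ is the only obstruction to periodicity of a $K(1)$-local spectrum $Y$ with finite mod $2$ homotopy groups. The splitting for $F=\Q$ then shows that quadratic forms contribute nothing to this obstruction beyond what comes from algebraic $K$-theory.

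\section{Preliminaries}

For regular $\Z[1/2]$-algebras we use Schlichting's shifted Grothendieck--Witt spectra $GW^{[n]}$. They are $4$-periodic in $n$, with $GW^{[0]}={}_1\KQ$ and $GW^{[2]}={}_{-1}\KQ$. The forgetful and hyperbolic maps form natural fiber sequences
\begin{equation}\label{bott}
GW^{[n]}\xrightarrow{\ \fg\ }\K\xrightarrow{\ \hyp\ }GW^{[n+1]}
\end{equation}
\cite[Theorem 6.1]{Sch}. Thus ${}_1\V=\Omega GW^{[1]}$ and ${}_{-1}\V=\Omega GW^{[3]}$, and for either sign we have maps
\[
\fg\colon\e\V\to\Omega\K,\qquad\hyp\colon\Omega\K\to\e\V.
\]
Tensor product of forms makes $\e\V$ a module over ${}_1\KQ(\Z[1/2])$. The elements
\[
h=\langle1\rangle+\langle-1\rangle,\qquad\bar h=\langle1\rangle-\langle-1\rangle
\]
of ${}_1KQ_0(\Z[1/2])$ satisfy $h+\bar h=2$ and $h\bar h=0$. If $t$ is the involution of $\K$ induced by $E\mapsto E^\vee$, then
\begin{equation}\label{relations}
\fg\circ\hyp=1-t,\qquad\hyp\circ\fg=h.
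\end{equation}
The first relation holds because the hyperbolic space on $E$ has underlying complex $E\oplus E^\vee[n]$, with $n$ odd. The second holds because the composite form functor is the tensor product with the hyperbolic plane.

Write $Z_F$ for the $K(1)$-localization of $\K(R_F)$.

\begin{lemma}\label{compare}
There is an equivalence $\e\V(R_F)^c_\#\simeq(\e Y_F)^c$, and the groups $\pi_n(\e Y_F/2)$ are finite for all $n$. Moreover $\e\V(R_F)$ has period $N$ if and only if $\Sigma^N\e Y_F\simeq\e Y_F$.
\end{lemma}

\begin{proof}
By the Quillen--Lichtenbaum theorem (\cite{RO}, \cite[Theorem 3.7]{BKSO}), the map $\K(R_F)/2\to Z_F/2$ is bijective on $\pi_i$ for $i\ge1$ and injective on $\pi_0$. So the fiber of $\K(R_F)_\#\to Z_F$ has no homotopy in degrees $\ge0$. This property is preserved by homotopy fixed points.

By \cite[Theorem 2.2]{BKSO}, $GW^{[n]}(R_F)_\#$ is the homotopy fixed point spectrum of $\K(R_F)_\#$ for the $n$th shifted duality. Hence $GW^{[n]}(R_F)_\#\to Z_F^{h\Z/2}$ is bijective on $\pi_i$ for $i\ge1$. Its target is $K(1)$-local, and its fiber is bounded above and therefore $K(1)$-acyclic. So this map is the $K(1)$-localization.

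After looping, $\e\V(R_F)_\#\to\e Y_F$ is bijective on $\pi_i$ for $i\ge0$. The groups $\e V_i(R_F)$ are finitely generated \cite[\S3]{BKO1}, so completion commutes with passage to connective covers. This gives the equivalence. It also gives the finiteness, since mod $2$ homotopy groups of $K(1)$-local spectra are $8$-periodic. For the last assertion, take connective covers in one direction and $K(1)$-localizations in the other.
\end{proof}

We now recall some facts about $K(1)$-local spectra; see \cite{Bo1,Bo2}. Their smash products are understood to be localized again, and $\Sph$ is the local sphere. If $Y$ is $2$-complete and $\pi_nY/2=0$, then $\pi_nY=0$.

\begin{enumerate}
\item[(T1)] There is a fiber sequence $\Sph\to KO\xrightarrow{\theta}KO$, with $\theta=\psi^5-1$. Also $KO/\eta\simeq KU$. Since $\eta$ is nilpotent, $\Sph$ lies in the thick subcategory generated by $KU$.
\item[(T2)] The compact group $KU^n(Y)$ is the Pontryagin dual of $KU_n(Y;\Z/2^\infty)$.
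\item[(T3)] $KU^1(KO)=0$, and $KU^0(KO)$ is the free $\Lambda$-module on the complexification map. For any $T$, the group $KU_n(KO\wedge T;\Z/2^\infty)$ consists of the locally constant functions from $\Gamma=1+4\Z_2$ to $KU_n(T;\Z/2^\infty)$, and $\Gamma$ acts diagonally.
\item[(T4)] Put $W_n(Y)=\pi_n(Y\wedge S/2\wedge S/\eta)$. The $v_1$-self map of Davis and Mahowald \cite{DaM} gives a natural isomorphism $W_n(Y)\cong W_{n+2}(Y)$. A map of $K(1)$-local spectra that is bijective on $W_0$ and $W_{-1}$ is therefore an equivalence.
\end{enumerate}

\begin{lemma}\label{extend}
Let $Y$ be $K(1)$-local, with $\pi_{-1}Y=0$. Then every element of $\pi_0Y$ extends over the unit $\Sph\to KO$.
\end{lemma}

\begin{proof}
Put $A=[\Sigma^{-1}KO,Y]$. By (T1) there is an exact sequence
\[
[KO,Y]\longrightarrow\pi_0Y\longrightarrow A\xrightarrow{\ \theta^*\ }A\longrightarrow\pi_{-1}Y=0 .
\]
The groups $\pi_n(KO/2)$ are cyclic of order dividing $4$, so $\theta$ acts nilpotently on them. The telescope of $\theta$ is therefore contractible mod $2$, and it admits no nonzero map to any suspension of $Y$. By the Milnor sequence, $\varprojlim(A,\theta^*)=0$. As $\theta^*$ is surjective, $A=0$.
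\end{proof}

\begin{lemma}\label{recognize}
Let $Y$ be $K(1)$-local, with $\pi_{-2}Y=0$ and $W_{-1}(Y)=0$. If $W_0(Y)$ has order $2^m$, then $Y$ is a wedge of $m$ copies of $KO$.
\end{lemma}

\begin{proof}
From $W_{-1}(Y)=0$ we get $\pi_{-1}(Y/\eta)=0$, and hence $W_0(Y)=\pi_0(Y/\eta)/2$. The exact sequence
\[
\pi_0Y\to\pi_0(Y/\eta)\to\pi_{-2}Y\xrightarrow{\ \eta\ }\pi_{-1}Y\to\pi_{-1}(Y/\eta)
\]
shows that $\pi_{-1}Y=0$ and that $\pi_0Y\to W_0(Y)$ is surjective. Lift a basis of $W_0(Y)$ to $\pi_0Y$, and extend the lifts to a map $\bigvee^mKO\to Y$ by Lemma \ref{extend}. We have $W_{-1}(KO)=0$, and $W_0(KO)=\Z/2$ is generated by the unit. So this map is an equivalence by (T4).
\end{proof}

Say that a map of $K(1)$-local spectra \emph{passes through $KO$} if it factors through $KO\wedge T$ for some $T$. Such maps are closed under sums, and under composition with arbitrary maps. The next lemma lifts Adams' periodicity map from $Y/2$ to $Y$.

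\begin{lemma}\label{adams}
If $2^e\cdot\mathrm{id}_Y$ passes through $KO$, then $\Sigma^NY\simeq Y$ for $N=\max(8,2^e)$.
\end{lemma}

\begin{proof}
Let $\beta$ generate $\pi_NKO$. Then $\theta\beta=(5^{N/2}-1)\beta$, and the $2$-part of $5^{N/2}-1$ is $2N$. By (T1), the group $\pi_{N-1}\Sph$ is cyclic of order $2N$, and the reduction of $\beta$ mod $2$ lifts to a class $v\in\pi_N(\Sph/2)$. The Bockstein $\alpha\in\pi_{N-1}\Sph$ of $v$ is killed by $2$, so $\alpha=2^e\alpha'$ for some $\alpha'$.

Since $\pi_{N-1}KO=0$, the element $\alpha'$ acts trivially on every $KO\wedge T$. The hypothesis now gives $\alpha\wedge Y=0$. Therefore $v\wedge Y\colon\Sigma^NY\to Y/2$ lifts to a map $\varphi\colon\Sigma^NY\to Y$.

Let $i\colon Y\to Y/2$ be the reduction, and let $u\in\pi_2KU$ be the Bott element. On $K(1)$-homology, $v\wedge Y$ induces $u^{N/2}i_*$, and $i_*$ is injective. Hence $\varphi_*=u^{N/2}$, and $\varphi$ is an equivalence.
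\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec3}

In this section $\V={}_1\V$ and $Y={}_1Y_F$. Let $g$ be the number of dyadic primes of $F$, and $\rho$ the $2$-rank of $\Pic(R_F)$. The groups $\pi_n(Y/2)$ and $W_n(Y)$ are periodic, so by Lemma \ref{compare} we may compute them from $\V(R_F)$ in large degrees. \emph{All homotopy groups of presheaves below are taken in large degrees.}

Let $\E$ be one of the \'etale presheaves $\V/2$ and $\W=\V\wedge S/2\wedge S/\eta$. For $A=R_F$ and $A=\R$, the hermitian Quillen--Lichtenbaum theorem \cite[Theorem 2.7]{BKSO} identifies $\E(A)$ in large degrees with the \'etale hypercohomology $\HH(A,\E)$. The latter is the limit of the hypercohomology spectra of the Postnikov sections of $\E$. Indeed, this is so after adjoining $\sqrt{-1}$, when the cohomological dimension is finite, and both sides satisfy Galois descent.

Every homomorphism of strictly henselian local $\Z[1/2]$-algebras induces an equivalence on $\K/2$ and on Witt groups, and hence on $\E$; compare \cite[Theorem 3.6]{BKSO}. So the homotopy sheaves $\pi_q\E$ are locally constant, and they are compatible with pullback along real embeddings.

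By theorems of Suslin and Karoubi \cite{Su,Ka2}, the fields $\R$ and $\C$ may be given their usual topologies. By \cite[Appendix B]{BKO1} we then have, $2$-adically and in large degrees,
\begin{equation}\label{top}
\V(\C)\simeq\Sigma KO,\qquad\V(\R)\simeq KO,\qquad{}_{-1}\KQ(\R)\simeq KU.
\end{equation}
It follows that
\begin{equation}\label{sheaves}
\pi_q(\V/2)=0\ \text{ for }q\equiv6,7,0\!\!\pmod 8,\qquad
\pi_q\W=\begin{cases}\Z/2&q\text{ odd},\\0&q\text{ even},\end{cases}
\end{equation}
and that $\pi_q(\V/2)\to\pi_q\W$ is bijective for $q\equiv1\pmod8$. All the sheaves $\pi_q\E$ have finite filtrations with quotients $\Z/2$.

If $r_1=0$, then $R_F$ has $2$-cohomological dimension at most $2$. The group $H^0(R_F,\pi_q\W)$ then survives in the descent spectral sequence, so
\begin{equation}\label{imag}
W_{-1}(Y)\ne0\qquad\text{when }r_1=0.
\end{equation}

Now suppose $r_1\ge1$. Let $\HH_+(\E)$ be the fiber of the map $\HH(R_F,\E)\to\prod^{r_1}\HH(\R,\E)$ given by the real embeddings. For a sheaf $M$ of abelian groups, the corresponding groups $H^p_+(M)$ fit into an exact sequence
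\[
\cdots\to H^p_+(M)\to H^p(R_F,M)\to\bigoplus^{r_1}H^p(\R,M)\xrightarrow{\ \delta\ }H^{p+1}_+(M)\to\cdots.
\]
We write $H^p_+$ for $H^p_+(\Z/2)$.

\begin{lemma}\label{positive}
We have $H^p_+=0$ unless $p=1,2$, and $\dim H^1_+-\dim H^2_+=r_1+r_2$. The cokernel of $\delta\colon\bigoplus^{r_1}H^1(\R,\Z/2)\to H^2_+$ has dimension $\rho+g-1$.
\end{lemma}

\begin{proof}
The Kummer sequence, the $S$-unit theorem and the description of the Brauer group by local invariants give
\[
\dim H^1(R_F,\Z/2)=r_1+r_2+g+\rho,\qquad\dim H^2(R_F,\Z/2)=r_1+g+\rho-1 .
\]
They also show that restriction to the real places is surjective on $H^2$. It is injective on $H^0$, and bijective on $H^p$ for $p\ge3$ by Tate's theorem \cite[I.4.10]{Mil}. All three assertions follow from the long exact sequence.
\end{proof}

By the lemma, the descent spectral sequence for $\HH_+(\E)$ reduces to exact sequences
\begin{equation}\label{twocolumns}
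0\to H^2_+(\pi_{n+2}\E)\to\pi_n\HH_+(\E)\to H^1_+(\pi_{n+1}\E)\to0 .
\end{equation}

\begin{lemma}\label{gap}
If $r_1\ge1$, then $\pi_{-2}Y=0$ and $W_{-1}(Y)\cong{}_1V_7(R_F)/2$.
\end{lemma}

\begin{proof}
Let $n\equiv5,6\pmod 8$. By \eqref{sheaves} and \eqref{twocolumns}, $\pi_n\HH_+(\V/2)=0$. By \eqref{top}, $\pi_n(\V(\R)/2)=0$. So $\pi_n(Y/2)=0$ for all such $n$, and hence $\pi_nY=0$. The cofiber sequences for $\eta$ and for $2$ now give $W_7(Y)\cong\pi_7(Y/2)\cong\pi_7(Y)/2$. Apply (T4) and Lemma \ref{compare}.
\end{proof}

Fix a large $n\equiv0\pmod8$. Since $\pi_n\W=0$, the descent spectral sequence over $\R$ has an edge homomorphism
\[
\kappa\colon\pi_n\W(\R)=\Z/2\longrightarrow H^1(\R,\pi_{n+1}\W)=\Z/2 .
\]

\begin{lemma}\label{edge}
The map $\kappa$ is bijective.
\end{lemma}

\begin{proof}
Let $x$ generate $\pi_n\V(\R)_\#=\Z_2$. It reduces to the generator of $\pi_n\W(\R)$. By \eqref{bott} there is an exact sequence
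\[
\pi_n\V(\R)_\#\xrightarrow{\ \fg\ }\pi_{n+1}KO\longrightarrow\pi_{n+1}\,{}_{-1}\KQ(\R)_\#=\pi_{n+1}KU=0 .
\]
So $\fg(x)$ is the nonzero element $\eta\beta$, where $\beta$ generates $\pi_nKO$.

For $\K/2$, the descent spectral sequence over $\R$ is the homotopy fixed point spectral sequence of complex conjugation on $KU/2$. There $\eta\beta$ is detected by the nonzero element of $H^1(\R,\pi_{n+2}(\K/2))$. By naturality, $x$ has nonzero image in $H^1(\R,\pi_{n+1}(\V/2))$. Finally, $\pi_{n+1}(\V/2)\to\pi_{n+1}\W$ is an isomorphism of sheaves.
\end{proof}

\begin{proposition}\label{dimensions}
If $r_1\ge1$, then $W_{-1}(Y)$ has order $2^{\rho+g-1}$ and $W_0(Y)$ has order $2^{2r_1+r_2+\rho+g-1}$.
\end{proposition}

\begin{proof}
By \eqref{sheaves} and \eqref{twocolumns}, $\pi_n\HH_+(\W)=H^1_+$ and $\pi_{n-1}\HH_+(\W)=H^2_+$. The homotopy of $\W(\R)\simeq KU/2$ is concentrated in even degrees. So there is an exact sequence
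\[
0\to H^1_+\to W_n(Y)\to\bigoplus^{r_1}\pi_n\W(\R)\xrightarrow{\ \partial\ }H^2_+\to W_{n-1}(Y)\to0 .
\]
To identify $\partial$, consider the maps of sheaves of spectra
\[
\W\longleftarrow\tau_{\ge n+1}\W\longrightarrow\Sigma^{n+1}H\Z/2 .
\]
Both are bijective on $\pi_{n-1}\HH_+$, by \eqref{twocolumns}. On $\pi_n\HH(\R,-)$ the first is bijective and the second induces $\kappa$. Comparing boundary maps gives $\partial=\delta\circ\kappa$. By Lemma \ref{edge}, $W_{n-1}(Y)$ is thus the cokernel of $\delta$. Both orders now follow from Lemma \ref{positive} and the exact sequence.
\end{proof}

We can now prove the equivalences of Theorem \ref{thm1}. Condition (i) says that $r_1\ge1$ and $\rho+g-1=0$. By \eqref{imag} and Proposition \ref{dimensions}, it is equivalent to $W_{-1}(Y)=0$. By Lemma \ref{gap}, it is then equivalent to (iii).

Condition (ii) implies $W_{-1}(Y)=0$, since $KU/2$ has no odd homotopy. Conversely, suppose (i) holds. Lemma \ref{gap} and Proposition \ref{dimensions} verify the hypotheses of Lemma \ref{recognize}, and so
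\begin{equation}\label{wedge}
{}_1Y_F\simeq\bigvee^{2r_1+r_2}KO .
\end{equation}
Taking connective covers gives (ii), with the stated number of copies, and period $8$ for $\varepsilon=1$. The period for $\varepsilon=-1$ is obtained in Corollary \ref{symplectic} below.

\section{Splitting results}

We first give a criterion for periodicity that does not involve number fields.

\begin{proposition}\label{criterion}
Let $Y$ be $K(1)$-local, with $\pi_n(Y/2)$ finite for all $n$. Then each $KU^n(Y)$ is a finitely generated $\Lambda$-module, and the following are equivalent.
\begin{enumerate}
\item[(a)] $\Sigma^NY\simeq Y$ for some $N>0$.
\item[(b)] $\lambda(Y)=0$.
\item[(c)] There is an isogeny from $Y$ to a finite wedge of suspensions of $KO$.
\end{enumerate}
In (a) one may then take $N$ to be a power of $2$.
\end{proposition}

\begin{proof}
The group $KO_n(Y/2)$ is a discrete $\Gamma$-module killed by $4$. By (T1), its invariants form a quotient of the finite group $\pi_n(Y/2)$. By Nakayama's lemma for compact modules, its Pontryagin dual is finitely generated over $\Lambda$. Since $KU\simeq KO/\eta$, the same holds for the dual of $KU_n(Y/2)$. By (T2), that dual contains $KU^n(Y)/2$. A second application of Nakayama's lemma shows that $KU^n(Y)$ is finitely generated.

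\smallskip
(a)$\Rightarrow$(b). We have $\Sigma^{2N}Y\simeq Y$. Bott periodicity identifies $KU^n(\Sigma^{2N}Y)$ with $KU^n(Y)$, and multiplies the action of $\psi^5$ by $5^N$. Consider the eigenvalues of $\psi^5$ on the torsion submodule of $KU^n(Y)\half$. They form a finite subset of $\overline\Q_2^{\times}$ that is stable under multiplication by $5^N$. Such a set is empty.

\smallskip
(b)$\Rightarrow$(c). The ring $\Lambda\half$ is a principal ideal domain. So each $KU^n(Y)\half$ is free, and so is its $\psi^{-1}$-invariant summand. For $n=0,1,2,3$, choose a basis of this summand consisting of $\psi^{-1}$-invariant elements of $KU^n(Y)$. The realification of such an element $x$ is a map $Y\to\Sigma^nKO$ whose complexification is $x+\psi^{-1}x=2x$. Together these realifications give a map $f\colon Y\to P$, where $P$ is a finite wedge of suspensions of $KO$.

By (T3), $f$ induces an isomorphism on the $\psi^{-1}$-invariant part of $KU^n(-)\half$ for $n=0,1,2,3$. Multiplication by the Bott element interchanges the invariant and anti-invariant parts. So $f$ induces an isomorphism on all of $KU^*(-)\half$. If $T$ is the fiber of $f$, the finitely generated modules $KU^n(T)$ are therefore killed by some $2^a$.

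By (T2), the homotopy groups of the $KU$-module $KU\wedge T\wedge S/2^\infty$, formed without localization, are killed by $2^a$. Since $\pi_*KU$ is a graded principal ideal domain, the universal coefficient sequence shows that the identity of this module is killed by $2^{2a}$. Its $K(1)$-localization is a suspension of $KU\wedge T$. The spectra whose identity is killed by some power of $2$ form a thick subcategory, and by (T1) this subcategory contains $\Sph\wedge T=T$. So $f$ is an isogeny.

\smallskip
(c)$\Rightarrow$(a). If $2^e$ kills the identity of the fiber of $Y\to P$, then $2^e\cdot\mathrm{id}_Y$ factors through $P$. Apply Lemma \ref{adams}.
\end{proof}

We return to $V$-theory. The splitting for $F=\Q$ has the following consequence for all number fields.

\begin{lemma}\label{hbar}
For every $F$ and $\varepsilon$, multiplication by $\bar h$ on $\e Y_F$ passes through $KO$.
\end{lemma}

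\begin{proof}
The element $\bar h$ has rank zero, so it lifts to ${}_1V_0(\Z[1/2])$. Multiplication by $\bar h$ is therefore a composite
\[
\e Y_F\longrightarrow{}_1Y_\Q\wedge\e Y_F\longrightarrow L_{K(1)}{}_1\KQ(\Z[1/2])\wedge\e Y_F\longrightarrow\e Y_F .
\]
By \eqref{wedge}, ${}_1Y_\Q\simeq KO\vee KO$.
\end{proof}

\begin{corollary}\label{symplectic}
Under the conditions of Theorem \ref{thm1}, ${}_{-1}\V(R_F)$ has period $8$.
\end{corollary}

\begin{proof}
On ${}_{-1}Y_F$ we have $4=h^2+2\bar h$, and $h^2=\hyp\circ(1-t)\circ\fg$ by \eqref{relations}. Now use \eqref{relations} for the opposite sign. It shows that the endomorphism $1-t$ of $\Omega Z_F$ factors through ${}_1Y_F$, which is a wedge of copies of $KO$. Together with Lemma \ref{hbar}, this shows that $4\cdot\mathrm{id}$ passes through $KO$. Apply Lemmas \ref{adams} and \ref{compare}.
\end{proof}

This completes the proof of Theorem \ref{thm1}.

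\begin{lemma}\label{torsionfree}
For every $T$, the $\Lambda\half$-module $KU^n(KO\wedge T)\half$ is torsion free.
\end{lemma}

\begin{proof}
By Weierstrass preparation and (T2), it suffices to show that every distinguished polynomial in $\psi^5-1$ acts surjectively on $KU_n(KO\wedge T;\Z/2^\infty)$. By (T3) this is a module $C(\Gamma,D)$ of locally constant functions, where $D$ is a discrete $2$-primary torsion $\Gamma$-module. The substitution $f(x)\mapsto x^{-1}f(x)$ allows us to assume that $\Gamma$ acts trivially on $D$. Surjectivity is preserved by extensions and filtered colimits in $D$, so we may take $D=\Z/2$. The dual of $C(\Gamma,\Z/2)$ is the domain $\Lambda/2$, in which a distinguished polynomial is nonzero.
\end{proof}

Write $KU^n(Z_F)^-$ for the submodule of $KU^n(Z_F)$ on which $t$ acts by $-1$.

\begin{proposition}\label{minus}
For every $F$ and $\varepsilon$,
\[
\lambda(\e Y_F)=\lambda\big(KU^0(Z_F)^-\big)+\lambda\big(KU^{-1}(Z_F)^-\big).
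\]
\end{proposition}

\begin{proof}
The complementary idempotents $h/2$ and $\bar h/2$ split $KU^n(\e Y_F)\half$. By Lemma \ref{hbar}, the image of $\bar h/2$ embeds in a module $KU^n(KO\wedge T)\half$. So it is torsion free, by Lemma \ref{torsionfree}.

By \eqref{relations}, the maps $\fg^*$ and $\hyp^*$ identify the image of $h/2$ with the image of $(1-t)/2$ in $KU^n(\Omega Z_F)\half$. The latter is $KU^{n+1}(Z_F)^-\half$. Finally, Bott periodicity commutes with $t$ and does not change $\lambda$-invariants.
\end{proof}

\section{Proof of Theorems \ref{thm2} and \ref{thm3}}

Let $R_{F_\infty}$ be the union of the rings $R_{F_n}$, and put $\Lambda_F=\Z_2[[\mathrm{Gal}(F_\infty/F)]]$. Let $M^p$ be the Pontryagin dual of $H^p(R_{F_\infty},\mu_{2^\infty})$. This is a finitely generated $\Lambda_F$-module, and $\lambda(M^p)$ is defined as it was for $\Lambda$. Propositions \ref{minus} and \ref{background} give
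\begin{equation}\label{reduction}
\lambda(\e Y_F)=[F\cap\Q_\infty:\Q]\,\big(\lambda(M^0)+\lambda(M^1)\big).
\end{equation}
Theorem \ref{thm3} follows from \eqref{reduction} and the next lemma.

\begin{lemma}
We have $\lambda(M^0)=\delta_F$ and $\lambda(M^1)=\lambda'_F+s_F-1$.
\end{lemma}

\begin{proof}
If $\sqrt{-1}\in F_\infty$, then $F_\infty$ contains all $2$-power roots of unity. Otherwise it contains only $\pm1$. This proves the first formula.

For the second we use Jannsen's spectral sequence \cite[Theorem 1]{Ja}
\[
\mathrm{Ext}^p_{\Lambda_F}(M^q,\Lambda_F)\Longrightarrow H^{p+q}_{\mathrm{Iw}}:=\varprojlim_nH^{p+q}(R_{F_n},\Z_2(1)).
\]
For $q\ge2$ the module $M^q$ is killed by $2$, by \eqref{vanishing} below and a transfer argument. As $\Lambda_F\half$ is a principal ideal domain, inverting $2$ leaves an isomorphism
\[
\mathrm{Ext}^1_{\Lambda_F}(M^1,\Lambda_F)\half\cong H^2_{\mathrm{Iw}}\half .
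\]
The left side has dimension $\lambda(M^1)$.

The Kummer sequence and the local invariants of Brauer classes give exact sequences
\[
0\to\Pic(R_{F_n})\{2\}\to H^2(R_{F_n},\Z_2(1))\to\bigoplus_{v\mid2}\Z_2\xrightarrow{\ \mathrm{sum}\ }\Z_2\to0 .
\]
Corestriction preserves local invariants. Passing to the limit, $H^2_{\mathrm{Iw}}$ is an extension of $\Z_2^{s_F-1}$ by $X'_\infty$. So the right side has dimension $\lambda'_F+s_F-1$.
\end{proof}

We now prove Theorem \ref{thm2}. By Lemma \ref{compare} and Proposition \ref{criterion}, conditions (i) and (ii) are each equivalent to $\lambda(\e Y_F)=0$, and the period may then be chosen to be a power of $2$. By Theorem \ref{thm3}, $\lambda(\e Y_F)=0$ means that
\[
\delta_F=0,\qquad s_F=1,\qquad\lambda'_F=0 .
\]
It remains to see that $\lambda'_F=\lambda_F$ when $s_F=1$.

Choose $n$ so that the dyadic prime of $F_n$ is totally ramified in $F_\infty$. It is the only ramified prime. Hence the coinvariants of $\mathrm{Gal}(F_\infty/F_n)$ on $X_\infty$ are isomorphic to the finite group $\Pic(\mathcal O_{F_n})\{2\}$ \cite[Proposition 13.22]{Wa}. Since $X_\infty$ is a finitely generated torsion module, the invariants are finite as well. In each layer, the kernel of $\Pic(\mathcal O_{F_m})\to\Pic(R_{F_m})$ is generated by the class of the unique dyadic prime, and this class is Galois invariant. The surjection $X_\infty\to X'_\infty$ therefore has finite kernel, and $\lambda'_F=\lambda_F$. \hfill$\Box$

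\appendix

\section{$K$-theory background}

Put $A=R_F\otimes\Z[\mu_{2^\infty}]$. The group $\Z_2^\times$ acts on the second factor, by automorphisms $\sigma_a$. The ring $A$ is an \'etale double covering of the fixed ring $A^+$ of $\sigma_{-1}$, and $A^+$ is a product of $[F\cap\Q_\infty:\Q]$ copies of $R_{F_\infty}$.

The $2$-cohomological dimension of $A$ is at most $2$. Its Picard group is torsion. The $2$-primary part of its Brauer group vanishes, because its factors are totally imaginary and their dyadic local degrees are divisible by every power of $2$. The Kummer sequence therefore gives
\begin{equation}\label{vanishing}
H^p(A,\mu_{2^\infty})=0\qquad(p\ge2).
\end{equation}

\begin{proposition}\label{background}
For $p=0,1$, we have $\lambda\big(KU^{-p}(Z_F)^-\big)=[F\cap\Q_\infty:\Q]\,\lambda(M^p)$.
\end{proposition}

\begin{proof}
Let $Z(A)$ be the $K(1)$-localization of $\K(A)$. Regarding roots of unity as automorphisms of the trivial line bundle, and using Snaith's description of $KU$, one obtains a ring map $j\colon KU\to Z(A)$ with $\sigma_aj=j\psi^a$. Bhatt, Clausen and Mathew \cite{BCM} prove that the product of $j$ with the natural map $Z_F\to Z(A)$ is a $\Z_2^\times$-equivariant equivalence
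\[
KU\wedge Z_F\simeq Z(A).
\]
Duality is multiplicative and inverts automorphisms of line bundles, so $tj=j\psi^{-1}$. Thus $t\sigma_{-1}$ fixes $j$, and it restricts to $t$ on $Z_F$. Under the equivalence, $1\wedge t$ therefore corresponds to $t\sigma_{-1}$.

Thomason's spectral sequence \cite{Th}
\[
H^p(A,\Q_2/\Z_2(q))\Longrightarrow\pi_{2q-p}(Z(A);\Z/2^\infty)
\]
is concentrated in the columns $p=0,1$, by \eqref{vanishing}. It gives
\[
KU_{-p}(Z_F;\Z/2^\infty)\cong H^p(A,\Q_2/\Z_2)\qquad(p=0,1).
\]
The involution $t$ of $Z(A)$ acts trivially on the coefficient sheaf with $q=0$. So $1\wedge t$ acts on the right side as $\sigma_{-1}$.

Since $A$ contains $\mu_{2^\infty}$, we have $H^p(A,\mu_{2^\infty})=H^p(A,\Q_2/\Z_2)\otimes\Z_2(1)$. This twist carries the anti-invariants of $\sigma_{-1}$ to its invariants, and twisting by a character does not affect $\lambda$-invariants. The restriction map from $H^p(A^+,\mu_{2^\infty})$ to these invariants has kernel and cokernel killed by $2$.

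By (T2), $KU^{-p}(Z_F)^-$ thus has the same $\lambda$-invariant as the dual of $H^p(A^+,\mu_{2^\infty})$. That dual is induced from $M^p$ along the subgroup $\mathrm{Gal}(F_\infty/F)$ of $\Z_2^\times/\{\pm1\}$, which has index $[F\cap\Q_\infty:\Q]$.
\end{proof}

\end{document}
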